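\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{Power-law bounds on self-trapping and unavoidable skin dynamics\\ in a nonreciprocal bosonic flux ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-trapping competes with the non-Hermitian skin effect in nonlinear lattices, and simulations show that the outcome depends on the system size. Here we treat this competition rigorously for mean-field bosons on a two-leg ladder with equal nonreciprocity on both legs and arbitrary flux and rung coupling. For strong interaction $U$, a long ladder and $T\gtrsim\ln|U|$, the largest skin displacement of a single-rung excitation up to time $T$ lies between $cT/(|U|\ln T)$ and $CT^9/|U|$. The displacement is unbounded on the infinite ladder for every $U$, so pure self-trapping is a finite-size or finite-time phenomenon. Its lifetime is nevertheless bounded on both sides by powers of $|U|$, whereas linear amplification would suggest a logarithm. The reason is a deterministic growth blockade. Without renormalization, this blockade lets any nonzero Kerr coefficient reduce the exponential growth of the norm to at most $t^8$ on the ladder and $t^5$ on the Hatano-Nelson chain. For the chain we also obtain the exact front speed.
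\end{abstract}

\maketitle

\section{Introduction}

Nonreciprocal hopping amplifies waves that move in one direction and collects them at a boundary. This non-Hermitian skin effect (NHSE)~\cite{HN,Yao} has been observed in the dynamics of ultracold atoms~\cite{Liang}, a platform that also realizes ladders with artificial magnetic flux~\cite{Atala}. An on-site nonlinearity tends instead to hold an excitation in place. Together the two effects produce nonlinear skin modes and skin solitons~\cite{Komis,Manda24,Wang}, as well as the trap-skin dynamics found by Ezawa~\cite{Ezawa}, in which part of a pulse stays behind while the rest moves to the edge.

The trapping threshold has mostly been studied numerically. Chen, Zhang, Li and Zhang~\cite{Chen} mapped the skin, trap-skin and self-trapping regimes of a bosonic flux ladder with $L=21$ rungs. They found that a state trapped at $L=21$ develops a skin component at $L=61$, and left this size dependence open. Position-dependent thresholds were later computed in two dimensions~\cite{Kokkinakis}. Longhi discovered that modulational instability can arrest the growth of the norm on a nonlinear Hatano-Nelson ring, and called this growth blockade~\cite{Longhi}. Many Manda and Achilleos estimated crossover times for wave packets with secular and collective-coordinate approximations, and described ballistic tails that leave trapped states behind~\cite{Manda26}. In a different model, with opposite skin directions, Sun and Hu found a nonlinear threshold that depends exponentially on length~\cite{Sun}. These works give no controlled bounds once the amplified radiation has itself become nonlinear.

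A linear estimate suggests exponential scaling for the ladder of Ref.~\cite{Chen} too. The trapped rung emits waves of amplitude $1/|U|$, which the NHSE amplifies exponentially. One would then expect a trapping time of order $\ln|U|$ and a threshold exponential in $L$.

In this work, we prove that this expectation is wrong and that trapping fails nonetheless. For observation times proportional to $L$, the interaction needed for trapping lies between $cL/\ln L$ and $CL^9$. The upper bound comes from a maximum principle for the density exchanged between resonant sites. The lower bound comes from showing that a weak nonlinear potential cannot stop the leading edge of the wave. Both hold for the exact mean-field dynamics, with no assumption of chaos or random phases.

Section~\ref{sec:model} defines the model. Section~\ref{sec:results} states and proves the results, and Sec.~\ref{sec:disc} discusses their scope.

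\section{Model}\label{sec:model}

Take an open ladder with rungs $|x|\le(L-1)/2$, where $L\ge3$ is odd or $L=\infty$. Our $x$ is minus the rung index of Ref.~\cite{Chen}, so the NHSE acts toward positive $x$. A site $j$ lies on rung $x_j$ and on leg $a$ or $b$. The Hermitian flux ladder is
\begin{equation}
\begin{split}
(hu)^a_x&=e^{i\phi/2}u^a_{x+1}+e^{-i\phi/2}u^a_{x-1}+Ku^b_x,\\
(hu)^b_x&=e^{-i\phi/2}u^b_{x+1}+e^{i\phi/2}u^b_{x-1}+Ku^a_x .
\end{split}
\end{equation}
Nonreciprocity $g>0$ on both legs, the setting of the trap-skin results in Ref.~\cite{Chen}, gives $H=e^{gx}he^{-gx}$. We study
\begin{equation}\label{eom}
i\dot\psi=(H+V)\psi,\qquad V_j=\Omega\rho_j,\qquad \rho_j=|\psi_j|^2,\qquad \psi^{a}_x(0)=\psi^{b}_x(0)=\delta_{x,0}/\sqrt2 .
\end{equation}
Let $N=\sum_j\rho_j$. The \emph{renormalized model} has $\Omega=U/N$. Then $\psi/\sqrt N$ is the state of Ref.~\cite{Chen}, which is normalized after each time step, in the limit of small steps. The \emph{Kerr model} has $\Omega=U$. At $\phi=0$ the legs carry equal amplitudes, and the Kerr model reduces to the nonlinear Hatano-Nelson chain of Refs.~\cite{Ezawa,Manda26}. By exchanging the legs and multiplying by $(-1)^x$ if necessary, we may assume $0\le\phi\le\pi$.

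With $p_j=\rho_j/N$, we define the escaped fraction and the skin displacement by
\begin{equation}
Q(t)=\sum_{x_j\ne0}p_j,\qquad X(t)=\sum_{x_j>0}x_jp_j,\qquad X_{\max}(T)=\max_{0\le t\le T}X(t).
\end{equation}
Unless stated otherwise, positive constants $c,C$ depend only on $g,K,\phi$, and $\|\cdot\|$ is the $\ell^2$ norm. We write $\bar U=|U|+2$.

The field $u=e^{-gx}\psi$ obeys $i\dot u=(h+V)u$, so $\|u\|=1$. The function
\begin{equation}
\ell(\sigma,t)=\ln\|e^{\sigma x}u(t)\|
\end{equation}
is convex in $\sigma$, with $\ell(\sigma,0)=0$ and $N=e^{2\ell(g,t)}$. The anti-Hermitian part of $h_\sigma=e^{\sigma x}he^{-\sigma x}$ has norm at most $2|\sinh\sigma|$, and $V$ is real. Hence
\begin{equation}\label{cone}
|\partial_t\ell|\le2|\sinh\sigma|,\qquad |\dot N|\le4N\sinh g,\qquad \sum_je^{2|x_j|}\rho_j\le2e^{2v_0t},
\end{equation}
where $v_0=2\sinh(g+1)$ and the last bound uses $\sigma=g\pm1$. In particular, solutions exist for all time. The densities satisfy
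\begin{equation}\label{cont}
\dot\rho_j=\sum_le^{g(x_j-x_l)}J_{jl},\qquad J_{jl}=2\im(\psi_j^*h_{jl}\psi_l)=-J_{lj}.
\end{equation}

\section{Results}\label{sec:results}

\subsection{Self-trapping versus skin dynamics}

The first two theorems concern the renormalized model and hold for all $g>0$, $K$ and $\phi$.

\begin{theorem}\label{T1}
Let $|U|\ge2$, $T\ge1$ and $n=\min\{L,\,T+\ln|U|\}$. For $0\le t\le T$,
\begin{equation}
Q(t)\le\frac{CTn^7}{|U|},\qquad X(t)\le\sum_j|x_j|p_j\le\frac{CTn^8}{|U|}.
\end{equation}
For $\phi=0$ the exponents $7$ and $8$ improve to $4$ and $5$.
\end{theorem}

\begin{theorem}\label{T2}
There are $c,C>0$ such that, for every real $U$, every $T\ge C\ln\bar U$ and every $L\ge CT$, including $L=\infty$,
\begin{equation}
X_{\max}(T)\ge\frac{cT}{\bar U\ln T}.
\end{equation}
\end{theorem}

For $T=C\ln\bar U$ and $L\ge CT$ they give $X_{\max}=|U|^{-1+o(1)}$ as $|U|\to\infty$. The power of $U$ is therefore optimal in both displacement bounds.

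\begin{corollary}
Call the state trapped up to time $T\ge2$ if $X_{\max}(T)\le1$, and put $\mathcal L=\min\{L,T\}$. Then
\begin{equation}\label{threshold}
|U|\ge CT\mathcal L^8\quad\Longrightarrow\quad\text{trapped}\quad\Longrightarrow\quad\bar U\ge c\mathcal L/\ln\mathcal L .
\end{equation}
For $L=\infty$ and large $|U|$, the first time $t_*$ at which $X=1$ satisfies $c|U|^{1/9}\le t_*\le C|U|\ln|U|$.
\end{corollary}

The first implication follows from Theorem~\ref{T1} and $n\le\mathcal L+\ln|U|$; if $T\ge L$ one uses $n\le L$, and otherwise $T\le|U|^{1/9}$. For the second, apply Theorem~\ref{T2} at time $\min\{T,L/C\}$. If that time is below $C\ln\bar U$, the conclusion is immediate. The bounds on $t_*$ follow by inserting the two stated times.

The same proofs apply to the Kerr model, where the nonlinearity may be arbitrarily weak.

\begin{theorem}\label{T3}
Consider the Kerr model with $L=\infty$ and any $U\ne0$.

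(a) $N(t)\le C_U(1+t)^8$ for all $t\ge0$, with $C_U$ depending also on $U$. For $\phi=0$ the exponent improves to $5$.

(b) Let $\phi=0$, $P_v(t)=\sum_{x_j\ge vt}\rho_j$ and
\begin{equation}
v_*=\min_{\sigma>g}\frac{2\sinh\sigma}{\sigma-g}=2\cosh\sigma_*,\qquad \sigma_*-\tanh\sigma_*=g .
\end{equation}
Then $P_v(t)$ decays exponentially for $v>v_*$, whereas $\limsup_{t\to\infty}P_v(t)\ln t>0$ for $0<v<v_*$.
\end{theorem}

For comparison, the linear chain has $N(t)=I_0(4t\sinh g)$, which grows exponentially. The number $v_*$ is the standard linear spreading speed of pulled fronts~\cite{Saarloos}. Part (b) proves that the nonlinear dynamics selects it.

\subsection{Growth blockade and self-trapping}

A bond between sites of very different density carries little net current, because their relative phase rotates quickly. This mechanism is known from anharmonic chains~\cite{HM,DRH}. We use it in the following form.

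\begin{lemma}\label{detuned}
On a time interval of length at most $T$, with $T\ge1$, let $|\Omega|\ge|U|/2>0$. Let two amplitudes satisfy $y_\nu=O(\sqrt B)$ and $i\dot y_\nu=\Omega|y_\nu|^2y_\nu+O(\sqrt B)$ for $\nu=j,l$. Put $Z_{jl}=2y_j^*h_{jl}y_l$ and $d_{jl}=|y_j|^2-|y_l|^2$. Then $\dot d_{jl}=O(B)$, and for every $C^1$ function $\vartheta(t)$,
\begin{equation}
\Big|\int\vartheta\,d_{jl}\im Z_{jl}\,dt\Big|\le\frac{CTB}{|U|}\sup\big(|\vartheta|+|\dot\vartheta|\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives $\dot d_{jl}=O(B)$ and $\dot Z_{jl}=i\Omega d_{jl}Z_{jl}+O(B)$. Hence $d_{jl}\im Z_{jl}=[O(B)-\re\dot Z_{jl}]/\Omega$. Integrate by parts, using $Z_{jl}=O(B)$ and $|\dot\Omega/\Omega|\le4\sinh g$.
\end{proof}

This lemma alone does not prevent exponential growth. The resonant bonds change with time, currents can circulate around plaquettes, and every transfer to the next rung multiplies the transferred density by $e^{2g}$. The next lemma bounds the result of \emph{any} sequence of resonant transfers.

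\begin{lemma}\label{barrier}
Give the sites of a ladder with rungs $1,\dots,n$ the weights $m_j=q^{-x_j}$, where $q=e^{2g}$. Let real functions $z_j(t)$ satisfy $z_j(0)=0$ and $m_j\dot z_j=\sum_lI_{jl}$. Suppose the currents $I_{jl}=-I_{lj}$ are continuous, flow only on bonds, and vanish whenever $|z_j-z_l|\ge G>0$. Then $|z_j|\le DG$ at all times, with $D=4n^2$. On a single chain one may take $D=2n$.
\end{lemma}

\begin{proof}
Put $f_x=2G[1+(n-x)\tanh g]$. For any two distinct sites, adjacent or not, on rungs $x\le y$, define $c_{jl}=c_{lj}=f_xq^{-y}$. We claim that
\begin{equation}\label{poly}
\sum_{j\in S}m_jz_j<\cut(S):=\sum_{j\in S,\,l\notin S}c_{jl}
\end{equation}
for every nonempty proper set $S$ of sites. The closure of this region is the base polytope of a cut function~\cite{Fujishige}. The claim holds at $t=0$. For the empty and the full set, both sides vanish at all times.

Consider the first time at which equality occurs for some $S$. Let $j\in S$ and $l\notin S$ be neighbors, and put $\epsilon_\nu=1$ on $S$ and $\epsilon_\nu=-1$ elsewhere. Comparing the equality with the weak inequalities for $S\setminus\{j\}$ and $S\cup\{l\}$ gives
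\[
m_jz_j\ge-\sum_{\nu\ne j}\epsilon_\nu c_{j\nu},\qquad m_lz_l\le-\sum_{\nu\ne l}\epsilon_\nu c_{l\nu}.
\]
Therefore
\[
z_j-z_l\ge\Delta_{jl}:=\frac{c_{jl}}{m_j}+\frac{c_{jl}}{m_l}-\sum_{\nu\ne j,l}\Big|\frac{c_{j\nu}}{m_j}-\frac{c_{l\nu}}{m_l}\Big| ,
\]
and $\Delta_{jl}$ is symmetric. For the bond within rung $x$ the sum vanishes, so $\Delta_{jl}=2f_x\ge4G$.

For a bond between rungs $x$ and $x+1$, sites $\nu$ on rungs $y\le x$ contribute nothing, since both ratios equal $f_y$. A site on a rung $y\ge x+1$ contributes $(f_{x+1}-f_x/q)q^{x+1-y}$. This is nonnegative because $qf_{x+1}-f_x\ge2G(q-1-\tanh g)$ and $\tanh g=(q-1)/(q+1)$. There is one such site on rung $x+1$ and there are two on each later rung. Thus
\[
\Delta_{jl}\ge f_x\frac{q+1}{q}-\Big(f_{x+1}-\frac{f_x}{q}\Big)\frac{q+1}{q-1}=\frac{f_x-f_{x+1}}{\tanh g}=2G .
\]
All currents across the boundary of $S$ therefore vanish near this time. The left side of Eq.~\eqref{poly} is then locally constant, so equality already held earlier. This contradiction proves the claim.

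Applying Eq.~\eqref{poly} to a single site and to its complement gives $|z_j|\le2nf_1\le4n^2G$. For a chain take $f_x=2G$. Then $\Delta_{jl}\ge2G[1+q^{-1}-(1-q^{-1})/(q-1)]=2G$, and $|z_j|\le2nG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $n_1=\min\{(L-1)/2,\lceil v_0T+\ln|U|\rceil\}$, which is comparable to $n$. If the ladder extends beyond $n_1$, Eq.~\eqref{cone} gives
\begin{equation}\label{tail}
\sum_{|x_j|\ge n_1}e^{2(|x_j|-n_1)}\rho_j\le2U^{-2}.
\end{equation}
Let $D$ be the constant of Lemma~\ref{barrier} for $n_1$ rungs. At $\phi=0$ the rung currents vanish, so we use the chain value on each leg. Set
\[
G=ATD^2/|U|,\qquad B=5DG .
\]
We will fix a large constant $A$ and a small constant $c_0$. It suffices to show $Q\le Cn_1B$ and $\sum_j|x_j|p_j\le Cn_1^2B$. Both are trivial if $n_1B>c_0$, because Jensen's inequality and Eq.~\eqref{cone} give $\sum_j|x_j|p_j\le\min\{L,CT\}\le Cn_1$. So assume $n_1B\le c_0$, and note that $T/|U|\le B$.

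Work on the maximal initial subinterval of $[0,T]$ on which the two central densities lie in $[1/4,3/4]$ and all other densities are at most $B$. There $1/2\le N\le2$. We show that these density bounds improve strictly.

\emph{Central rung.} Let $o$ be a central site and $j$ a neighbor on its leg. Then $d_{oj}=\rho_o-\rho_j\ge1/8$. Lemma~\ref{detuned}, with $y=\psi$, with $1$ in place of $B$ and with $\vartheta=1/d_{oj}$, gives $\int J_{oj}\,dt=O(T/|U|)$. Hence $\rho_0^a+\rho_0^b=1+O(T/|U|)$.

Let $d_0=\rho^a_0-\rho^b_0$. By Eq.~\eqref{cont}, the derivative of $d_0^2$ is $d_0$ times a linear combination of the central rung current and the four currents $J_{oj}$. Use $\vartheta=1$ for the former and $\vartheta=d_0/d_{oj}$ for the latter. This gives $d_0^2=O(T/|U|)$. For small $c_0$ both central densities thus lie in $[1/3,2/3]$.

\emph{Removing the central drive.} We have
\begin{equation}\label{core}
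|V_o|\ge|U|/8,\qquad |\partial_t(1/V_o)|\le C/|U|,\qquad |V_j|\le CTn^6\quad(x_j\ne0).
\end{equation}
Put $y_j=\psi_j-H_{jo}\psi_o/V_o$ on rungs $\pm1$, where $o$ is the adjacent central site, and $y_j=\psi_j$ for $|x_j|\ge2$. The correction is $O(1/|U|)$. Its derivative cancels the term $H_{jo}\psi_o$ in Eq.~\eqref{eom} up to $O(1/|U|)$, and it changes the cubic term by $O(B)$. So all the $y_j$ satisfy the hypotheses of Lemma~\ref{detuned}, with constants independent of $A$.

\emph{Resonant transfer.} Fix a smooth even function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. On each of the two windows $1\le\pm x\le n_1$, define $z_j(0)=0$ and
\[
\dot z_j=\sum_le^{g(x_j-x_l)}\chi(d_{jl}/G)\im Z_{jl},
\]
where $l$ runs over the neighbors in the window. For the omitted part of each current, use Lemma~\ref{detuned} with $\vartheta=[1-\chi(d_{jl}/G)]/d_{jl}$. Here $|\vartheta|\le1/G$ and $|\dot\vartheta|\le CB/G^2$, so the time integral is $O(TD^2/|U|)$. The central bonds, the outer bonds controlled by Eq.~\eqref{tail}, and the replacement of $\psi$ by $y$ each contribute $O(T/|U|)$. For large $A$ we obtain
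\[
|\rho_j-z_j|+\big||y_j|^2-z_j\big|\le CTD^2/|U|\le G/2 .
\]
The currents of $z$ consequently vanish whenever $|z_j-z_l|\ge3G$. Lemma~\ref{barrier} gives $z_j\le3DG$, and so $\rho_j\le4DG<B$.

By continuity the bounds hold on all of $[0,T]$. Summing over sites and using Eq.~\eqref{tail} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
For $T\ge1$ use the single window $|x|\le n_1=\lceil v_0T\rceil$ and its constant $D$. Equation~\eqref{cone} bounds the total density on $|x|\ge n_1$ by $2$. Take $y=\psi$, $G=ATD^2$ and $B=5DG$, and repeat the resonant-transfer step. As long as all $\rho_j\le B$, we have $|\rho_j-z_j|\le1+CT+CTD^2/|U|$. This is at most $G/2$ if $A$ is large, depending on $U$. Again $\rho_j\le4DG$ throughout $[0,T]$. Thus $N(T)\le C_Un_1TD^3$, with $D=O(T^2)$ in general and $D=O(T)$ at $\phi=0$.
\end{proof}

\subsection{Propagation of the skin front}

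The lower bounds are proved by contradiction. In this subsection we consider a sequence of solutions and times $T$ with
\begin{equation}\label{seq}
T\to\infty,\qquad \ln\bar U=o(T),\qquad L/T\to\infty,\qquad \max_{t\le T}\ln N(t)=o(T).
\end{equation}
The solutions belong to the renormalized model, or to the Kerr model with fixed $U$. In both cases $|V_j|\le e^{o(T)}$.

For finite $L$ we extend $u$ by zero. It then solves the equation on the infinite ladder with a source next to each end. By Eq.~\eqref{cone} with weights $\sigma\pm1$, this source has $e^{\sigma x}$-weighted norm at most $e^{C_\sigma T-L/2}$. This is smaller than every exponential in $T$ and every power of $1/\bar U$, so we absorb it into the error terms.

The functions $\ell(\sigma,\theta T)/T$ are convex in $\sigma$, Lipschitz in $\theta\in[0,1]$, and bounded in modulus by $2\theta|\sinh\sigma|$. Along a subsequence they converge locally uniformly to a function $F(\sigma,\theta)$, and either $U$ stays bounded or $|U|\to\infty$. Define
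\begin{equation}
\Lambda(\sigma)=\limsup_{\theta\downarrow0}F(\sigma,\theta)/\theta .
\end{equation}
This growth rate is finite and convex, hence locally Lipschitz. Equation~\eqref{seq} gives
\begin{equation}\label{Lg}
\Lambda(g)\le0 .
\end{equation}
We first show that the far leading edge grows at almost the largest possible rate.

\begin{lemma}\label{edge}
$\Lambda(\sigma)\ge e^\sigma-|K|-2$ for all sufficiently large $\sigma$.
\end{lemma}

\begin{proof}
Let $\Gamma=e^\sigma-|K|-2$. Define two-component row vectors by $\mathbf f_x=0$ for $x\le0$, $\mathbf f_1=(e^{i\phi/2},0)$, and the recursion $(\mathbf fh)_x=i\Gamma\mathbf f_x$ for $x\ge1$. The hopping blocks are unitary, so $|\mathbf f_{x+1}|\le(\Gamma+|K|)|\mathbf f_x|+|\mathbf f_{x-1}|$. By induction $|\mathbf f_x|\le(e^\sigma-1)^{x-1}$, and hence $|\mathbf fu|\le C_\sigma e^{\ell(\sigma,t)}$. Let $o$ be the central site of leg $a$. Since $(\mathbf fh)_0=(1,0)$,
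\begin{equation}\label{laplace}
ie^{-\Gamma t}\,\mathbf fu(t)=\int_0^te^{-\Gamma t'}\big(u_o+\mathbf fVu\big)\,dt' .
\end{equation}
Write $u_>$ for the restriction of $u$ to $x\ge1$, and put $\sigma'=(\sigma+2g)/3$. Because $Vu$ is cubic, Eq.~\eqref{cone} gives
\begin{equation}\label{cubic}
|\mathbf fVu|\le e^{-\sigma}|\Omega|\,\|e^{\sigma'x}u_>\|^3\le\Gamma^{-1}|U|e^{\kappa t},\qquad \kappa=4\sinh g+6\sinh\sigma'=O(\Gamma^{1/3}).
\end{equation}

Suppose that $U$ is bounded. Then $u_o=2^{-1/2}+O(\bar Ut)$. For $t\ge1$ the integral in Eq.~\eqref{laplace} equals $(\sqrt2\,\Gamma)^{-1}+O(\bar U/\Gamma^2)$. Its modulus is at least $1/(2\Gamma)$ if $\sigma$ is large.

Suppose instead that $|U|\to\infty$, and put $t_1=\ln|U|$. The proof of Theorem~\ref{T1} gives Eq.~\eqref{core} on $[0,t_1]$, with $|V_j|\le Ct_1^7$ off the central rung. We have $\partial_t(e^{-\Gamma t}u_o)=-(\Gamma+iV_o)e^{-\Gamma t}u_o+O(e^{-\Gamma t})$. Dividing by $\Gamma+iV_o$ and integrating by parts yields
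\[
\int_0^{t_1}e^{-\Gamma t}u_o\,dt=\frac{2^{-1/2}}{\Gamma+iU/2}+O\Big(\frac1{\Gamma|U|}\Big),
\]
with an implied constant independent of $\Gamma$.

To bound the cubic term, subtract $h_{jo'}u_{o'}/V_{o'}$ from $u_>$ at each site $j$ of rung $1$, where $o'$ is the adjacent central site. The resulting field solves the half-ladder equation with the real potential $V$. It has initial data $O(1/|U|)$ and a source $O(t_1^7/|U|)$, both supported on rungs $1$ and $2$. Duhamel's formula gives $\|e^{\sigma'x}u_>\|\le C_\sigma t_1^8e^{2t\sinh\sigma'}/|U|$ for $t\le t_1$. Take $\sigma$ so large that $\Gamma-\kappa\ge3$. By Eq.~\eqref{cubic}, the cubic term contributes at most $C_\sigma t_1^{24}/U^2$ before $t_1$, and the whole integrand contributes $O(U^{-2})$ after $t_1$. For large fixed $\sigma$, the integral in Eq.~\eqref{laplace} therefore eventually has modulus at least $1/|U|$ for $t_1\le t\le T$.

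In both cases $\ell(\sigma,\theta T)\ge\Gamma\theta T-o(T)$ for every $\theta>0$.
\end{proof}

On the infinite ladder, $h_\sigma$ has the Bloch eigenvalues
\begin{equation}\label{bands}
E_\pm=2c_\phi\cos(k+i\sigma)\pm\sqrt{K^2+4s_\phi^2\sin^2(k+i\sigma)},\qquad c_\phi=\cos\tfrac\phi2,\quad s_\phi=\sin\tfrac\phi2 .
\end{equation}
If $Ks_\phi=0$, the Bloch matrix is diagonal in a fixed basis. Otherwise its eigenvalues are distinct for all real $k$, except when $\sinh\sigma=|K|/(2s_\phi)$. We exclude this one positive value of $\sigma$. The eigenvalues and spectral projections are then locally smooth. Call a real number \emph{critical at $\sigma$} if it is a critical value of $k\mapsto\im E$ on one of the branches.

The next lemma forces $\Lambda$ to be critical when the distant potential is weak. It is in the spirit of the convexity estimates of Agmon and Nirenberg~\cite{AN} and the threshold alternative of Froese and Herbst~\cite{FH}. Choosing a weight that concentrates the solution goes back to Wolff~\cite{Wolff}. We make the choice by touching with a test function, as for viscosity solutions~\cite{CIL}.

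\begin{lemma}\label{critical}
Let $v>0$, and suppose that for every $\theta\in(0,1)$
\begin{equation}\label{weak}
\sup_{\theta T\le t\le T}\ \sum_{x_j\ge vt}|V_j(t)|=o(1/\ln T).
\end{equation}
Then, for almost every $\sigma>g$, either $\Lambda(\sigma)\le v(\sigma-g)$ or $\Lambda(\sigma)$ is critical at $\sigma$.
\end{lemma}

\begin{proof}
A convex function is twice differentiable almost everywhere. Let $\sigma_0>g$ be such a point, and suppose that $\lambda_0=\Lambda(\sigma_0)$ exceeds $v(\sigma_0-g)$ and is not critical.

\emph{Linear estimates.} For $(\sigma,\lambda)$ near $(\sigma_0,\lambda_0)$, let $\Pi$ be the Fourier multiplier that projects onto the eigenvalues with $\im E<\lambda$. Define $\mathcal G(t)=e^{-(ih_\sigma+\lambda)t}\Pi$ for $t>0$ and $\mathcal G(t)=-e^{-(ih_\sigma+\lambda)t}(1-\Pi)$ for $t<0$. Its symbol is bounded by $C\sum_\pm e^{-|t||\im E_\pm-\lambda|}$. Since $\lambda_0$ is not critical, the set of $k$ with $|\im E_\pm-\lambda|\le y$ has measure at most $Cy$, uniformly in a neighborhood of $(\sigma_0,\lambda_0)$. Integrating the symbol bound and its square gives
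\begin{equation}\label{green}
\|\mathcal G(t)\|_{\ell^1\to\ell^\infty}\le\frac C{1+|t|},\qquad
\|\mathcal G(t)\|_{\ell^1\to\ell^2}+\|\mathcal G(t)\|_{\ell^2\to\ell^\infty}\le\frac C{\sqrt{1+|t|}} .
\end{equation}

\emph{Choice of weight and time.} There are $M>0$ and a compact interval $\mathcal J$ around $\sigma_0$ on which $\Lambda(\sigma)\le\lambda_0+\Lambda'(\sigma_0)(\sigma-\sigma_0)+\frac M3(\sigma-\sigma_0)^2$. For $\varepsilon>0$ define, on $\mathcal J\times[\frac12,\frac32]$,
\[
\Phi(\sigma,s)=s[\lambda_0+\Lambda'(\sigma_0)(\sigma-\sigma_0)]+M(\sigma-\sigma_0)^2+\varepsilon(s-1)^2 .
\]
Then $s\Lambda-\Phi\le-\frac M2(\sigma-\sigma_0)^2-\varepsilon(s-1)^2$.

The functions $F(\cdot,\theta)/\theta$ are equicontinuous on $\mathcal J$. Given $\eta>0$, we can therefore fix $\theta<1/2$ such that $F(\sigma,s\theta)/\theta\le s\Lambda(\sigma)+\eta$ on the rectangle and $F(\sigma_0,\theta)/\theta\ge\lambda_0-\eta$. Put $T'=\theta T$. Far along the sequence, the maximum of $\ell(\sigma,sT')/T'-\Phi(\sigma,s)$ is at least $-2\eta$. It is attained at a point $(\sigma_1,s_1)$ with $\frac M2(\sigma_1-\sigma_0)^2+\varepsilon(s_1-1)^2\le4\eta$.

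Set $t_0=s_1T'$, $\lambda=\partial_s\Phi(\sigma_1,s_1)$ and $x_0=T'\partial_\sigma\Phi(\sigma_1,s_1)$. If $\eta$ is small enough, depending on $\varepsilon$, then $(\sigma_1,s_1)$ stays away from the boundary of the rectangle and Eq.~\eqref{green} holds at $(\sigma_1,\lambda)$. Moreover, for some fixed $c'>0$,
\begin{equation}\label{large}
\ell(\sigma_1,t_0)\ge[v(\sigma_1-g)+c']\,t_0 .
\end{equation}
Define
\[
w(t)=e^{\sigma_1x-\lambda t-\ell(\sigma_1,t_0)}u(t_0+t),\qquad \tau=\sqrt{T'/\varepsilon},\qquad R=\sqrt{MT'} .
\]
Maximality in $s$ gives $\|w(t)\|\le e^{\varepsilon t^2/T'}\le e$ for $|t|\le\tau$. Maximality in $\sigma$, tested at $\sigma_1\pm1/R$, gives $\sum_je^{2|x_j-x_0|/R}|w_j(0)|^2\le2e^2$. The weight of the unit vector $w(0)$ outside $\mathcal I=\{j:|x_j-x_0|\le2R\}$ is thus at most $2e^{-2}$, so
\begin{equation}\label{conc}
\|1_{\mathcal I}w(0)\|\ge1/2 .
\end{equation}

\emph{Contradiction.} We have $\dot w=-(ih_{\sigma_1}+\lambda)w-iVw$. Integrating the $\Pi$ component forward and the other component backward gives, for $|t|<\tau$,
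\begin{equation}\label{duhamel}
w(t)=\mathcal G(t+\tau)w(-\tau)-\mathcal G(t-\tau)w(\tau)-i\int_{-\tau}^{\tau}\mathcal G(t-t')V(t_0+t')w(t')\,dt' .
\end{equation}
Since $e^{\sigma_1x}u=e^{(\sigma_1-g)x}\psi$, Eqs.~\eqref{seq} and \eqref{large} show that the part of $Vw$ on $x<v(t_0+t')$ has norm at most $e^{-c't_0+o(T)}$. The other part has $\ell^1$ norm at most $\delta\|w\|_\infty$, where $\delta=o(1/\ln T)$ by Eq.~\eqref{weak}.

Let $Y^2=\int_{-\tau}^\tau\|w\|_\infty^2dt$. Equations~\eqref{green} and \eqref{duhamel} and Young's inequality give $Y\le C\sqrt{\ln\tau}+C\delta Y\ln\tau+o(1)$. Hence $Y\le C\sqrt{\ln\tau}$. Now set $t=0$ in Eq.~\eqref{duhamel}. Use the $\ell^2\to\ell^\infty$ bound on the first two terms, and the $\ell^1\to\ell^2$ bound and Cauchy-Schwarz on the integral:
\[
\|1_{\mathcal I}w(0)\|\le C\sqrt{R/\tau}+C\delta Y\sqrt{\ln\tau}+o(1)=C(M\varepsilon)^{1/4}+o(1).
\]
The constant is independent of $\varepsilon$, so a small $\varepsilon$ contradicts Eq.~\eqref{conc}.
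\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
Equation~\eqref{cone} at $\sigma_*$ gives $P_v(t)\le e^{-2(\sigma_*-g)(v-v_*)t}$, which settles $v>v_*$. Suppose that $P_v(t)\ln t\to0$ for some $0<v<v_*$. Then Eq.~\eqref{weak} holds as $T\to\infty$, and part (a) gives Eq.~\eqref{seq}. At $\phi=0$ the only positive critical value is $2\sinh\sigma$. By Lemma~\ref{critical} and continuity, every $\sigma\ge g$ satisfies $\Lambda(\sigma)\le v(\sigma-g)$ or $\Lambda(\sigma)=2\sinh\sigma$. Since $v<v_*$, these conditions define disjoint closed sets. The first contains $g$, and the second contains all large $\sigma$ by Lemma~\ref{edge}. This is impossible because $[g,\infty)$ is connected.
\end{proof}

\subsection{Skin dynamics at arbitrary flux}

To prove Theorem~\ref{T2} we need the critical values in the presence of flux. For $K\ne0$, $0<\phi\le\pi$, $\sigma>0$ and $0\le\xi\le1$, put $r=\sqrt{1+K^2/(4s_\phi^2)}>1$ and
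\begin{equation}
W_\pm(\xi)=2\sinh\sigma\,\big|c_\phi\sqrt{1-\xi}\pm s_\phi\sqrt\xi\,\big|\sqrt{\frac{(\cosh^2\sigma-r^2\xi)_+}{\cosh^2\sigma-\xi}},\qquad \gamma_\pm(\sigma)=\max_\xi W_\pm(\xi),
\end{equation}
where $(\cdot)_+$ is the positive part. Both $\gamma_\pm$ are positive and continuous in $\sigma$.

\begin{lemma}\label{flux}
For $0<\phi<\pi$, every positive critical value equals $\gamma_+$ or is at most $\gamma_-$. Moreover $\gamma_-<\gamma_+$ and $\gamma_-\le2\max\{c_\phi,s_\phi\}\sinh\sigma$. For $\phi=\pi$, every positive critical value equals $\gamma_+$ or $2\sqrt{(\cosh^2\sigma-r^2)_+}$.
\end{lemma}

\begin{proof}
The solutions of Eq.~\eqref{bands} can be written as $\cos(k+i\sigma)=r\cos\omega$ and $E=2r\cos(\omega+\phi/2)$, with $\omega=\alpha+i\beta$. For real $k$, the number $r\cos\omega$ lies on the ellipse with semiaxes $\cosh\sigma$ and $\sinh\sigma$. With $\xi=\cos^2\alpha$, this condition reads
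\[
r^2\sinh^2\beta=\sinh^2\sigma\,\frac{\cosh^2\sigma-r^2\xi}{\cosh^2\sigma-\xi}.
\]
Since $\im E=-2r\sin(\alpha+\phi/2)\sinh\beta$, we get $|\im E|=W_\pm(\xi)$, with the sign of $\sin\alpha\cos\alpha$. Where $\im E\ne0$, both $k$ and $E$ are locally smooth functions of $\alpha$. A critical point in $k$ is therefore critical in $\alpha$, and also in $\xi$ if $0<\xi<1$.

The function $c_\phi\sqrt{1-\xi}+s_\phi\sqrt\xi$ is concave. So is the fraction above, which equals $r^2-(r^2-1)\cosh^2\sigma/(\cosh^2\sigma-\xi)$. Thus $\ln W_+$ is concave where $W_+>0$, and an interior critical point of $W_+$ has the value $\gamma_+$. All other cases give a value of $W_-$, because $W_+=W_-$ at $\xi=0,1$.

Let $0<\phi<\pi$. At an interior maximum of $W_-$ we have $W_+>W_-$. At an endpoint maximum the two agree, but $W_+$ increases inward with infinite slope. Hence $\gamma_-<\gamma_+$. The upper bound on $\gamma_-$ holds because the fraction is at most $1$. For $\phi=\pi$ we have $W_+=W_-$, and the endpoint values are $0$ and $2\sqrt{(\cosh^2\sigma-r^2)_+}$.
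\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If no constants $c,C$ work, there is a sequence with $T/\ln\bar U\to\infty$, $L/T\to\infty$ and $X_{\max}(T)=o[T/(\bar U\ln T)]$. From $\|u\|=1$ and Jensen's inequality,
\[
1/N=\sum_jp_je^{-2gx_j}\ge e^{-2gX},
\]
so Eq.~\eqref{seq} holds. Also $\sum_{x_j\ge vt}|V_j|\le|U|X/(vt)$, so Eq.~\eqref{weak} holds for every $v>0$. By Lemma~\ref{critical}, for almost every $\sigma>g$ the value $\Lambda(\sigma)$ is nonpositive or critical. The alternatives below are closed conditions, so they extend to all $\sigma\ge g$.

If $K=0$ or $\phi=0$, then $\Lambda\le0$ or $\Lambda=2\sinh\sigma$. If $K\neq0$ and $0<\phi<\pi$, then $\Lambda\le\gamma_-$ or $\Lambda=\gamma_+$. In either case the two alternatives are disjoint. The first holds at $g$ by Eq.~\eqref{Lg}. The second holds for large $\sigma$ by Lemma~\ref{edge} and the bound on $\gamma_-$. This contradicts the connectedness of $[g,\infty)$.

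Finally let $K\ne0$ and $\phi=\pi$. By Eq.~\eqref{Lg} and Lemma~\ref{edge}, $\Lambda$ has a largest zero $\sigma_2\ge g$. Just to its right $0<\Lambda<\gamma_+$, so $\Lambda=2\sqrt{\cosh^2\sigma-r^2}$ there. Hence $\cosh\sigma_2=r$, and $\Lambda$ has infinite slope at $\sigma_2$. This is impossible because $\Lambda$ is locally Lipschitz.
\end{proof}

\section{Discussion and Conclusion}\label{sec:disc}

Reference~\cite{Chen} reported that the self-trapping region shrinks slightly as the ladder grows. Equation~\eqref{threshold} shows that, when trapping is measured by $X_{\max}$, the region leaves every bounded range of $U$ as $L$ and $T$ increase, at every flux. It also shows that the threshold grows only polynomially. Lemma~\ref{barrier} explains why: amplification detunes neighboring sites, and resonant exchange alone cannot build an exponential density profile.

The results have some limits. Theorem~\ref{T1} holds at each time, so it also bounds the time-averaged observables of Ref.~\cite{Chen}. Theorem~\ref{T2} concerns the maximum in time of the one-sided displacement. It does not bound a time average, and it does not assert that the central rung empties. Its constants come from compactness, so it does not locate the crossover between $L=21$ and $L=61$. The exact exponents of the threshold and of $t_*$ remain open. We also need equal nonreciprocity on the two legs, since otherwise the weighted norm $\|u\|$ is not conserved.

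In summary, we have proved that no interaction strength keeps the skin displacement bounded on the infinite nonreciprocal flux ladder, and we have bounded the trapping threshold and lifetime by power laws on both sides. For the Kerr model we have proved that the norm grows at most polynomially, and found the front speed on the chain. Photonic lattices that realize nonlinear skin dynamics~\cite{Wang} are a natural setting in which to test these predictions.

\end{document}
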